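# Koszul duality for silting and simple-minded collections: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonfert proved that a silting collection and its simple-minded collection have mutually Koszul dual endomorphism algebras, provided the first algebra is degreewise finite-dimensional. We determine exactly when this duality holds, for all dg rings and ring spectra, with no base field and no noetherian hypothesis. We deduce that in every Hom-finite enhanced triangulated category, each finite simple-minded collection has derived projective covers in a fixed larger category. These covers give a bijection with silting collections. We also classify the reflexive connective dg algebras, and prove a boundedness statement expected by Bonfert in the case of finite silting collections.

## 1. Introduction

### Setting

"Ring" means associative ($\mathbb E_1$) ring spectrum. Dg algebras are examples, with $\pi_n=H^{-n}$, and all proofs can be read in the dg setting. We write $\hom$ and $\operatorname{End}$ for derived Hom and End, and $[X,Y]=\pi_0\hom(X,Y)$. The notation $X\ge n$ means $\pi_iX=0$ for $i<n$, and $X\le n$ means $\pi_iX=0$ for $i>n$.

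Let $R\ge0$ be a ring, $\Lambda=\pi_0R$, and $J=\operatorname{rad}\Lambda$. Call $R$ *semilocal* if $K=\Lambda/J$ is semisimple artinian. Its Koszul dual is
$$R^!=\operatorname{End}_R(K),$$
with $K$ viewed as a right module.

A ring $A$ is *positive* if $A\le0$ and $\pi_0A$ is semisimple artinian. It is *locally finite* if each $\pi_nA$ is a finitely generated left $\pi_0A$-module. A positive ring has a unique left module $K_A$ whose homotopy is $\pi_0A$ in degree $0$ (§2). Its Koszul dual is
$$A^!=\operatorname{End}_A(K_A)^{\rm op}.$$
The ring $R^!$ is positive, and the right action on $K$ gives a ring map $\eta\colon R\to R^{!!}$. We call $R$ **Koszul complete** if $\eta$ is an equivalence.

Let $\{P_i\}$ be a finite compact silting collection in an enhanced compactly generated triangulated category, and let $\{L_i\}$ be the simple objects of its heart. For $R=\operatorname{End}(\bigoplus P_i)$, the category is $\mathrm{Mod}_R$, we have $K=\bigoplus L_i$, and $R^!=\operatorname{End}(\bigoplus L_i)$. So the two collections are mutually Koszul dual exactly when $R\simeq R^{!!}$. Bonfert defines $A^!$ using right modules; in his setting, linear duality identifies the two definitions.

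### Previous results

- Bonfert [Bon, Thm. 4.6] proves $R\simeq R^{!!}$ for dg algebras over a field $k$, when all $\pi_nR$ are finite-dimensional and $[L_i,L_i]=k$.
- Fushimi [F2], on whose work that proof relies, does not need $[L_i,L_i]=k$. He obtains a bijection between these algebras and a proper subclass of the locally finite positive dg algebras.
- Fushimi [F3] proves Koszul completeness when all $\pi_nR$ are finitely generated over a complete local noetherian commutative dg base ring.
- For commutative noetherian local rings, $R^{!!}$ is the adic completion [DGI, Prop. 4.20].
- Booth, Goodbody and Opper [BGO] relate completeness to reflexivity. They classify the reflexive commutative noetherian algebras and give further families of examples, including completed Ginzburg algebras in characteristic zero.
- For a conilpotent coalgebra $C$, Positselski [Pos] shows that Ext groups of comodules or contramodules agree with those over $C^*$ exactly when all $\operatorname{Ext}^n_C(k,k)$ are finite-dimensional.

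The Koenig–Yang bijection between silting and simple-minded collections [KY] is known under the finiteness assumptions of Fushimi above [F1, F3]; see also [Bon, Thm. 3.22]. Hu and Liu [HL] give a version without enhancements, assuming degreewise finite-dimensionality and strong generation.

### New results

A module $X$ is *almost perfect* if for every $n$ there is a map from a perfect module to $X$ with cofibre $\ge n$. A left $\Lambda$-module $M$ is *$J$-complete* if $M\to\lim M/J^sM$ is bijective, and *$J$-separated* if this map is injective. The same terms apply to right modules.

Some statements involve a connective $\mathbb E_\infty$-ring $\mathbf k$, such as a field, a commutative ring or the sphere. We put $k=\pi_0\mathbf k$.

**Theorem 1.** *For a semilocal ring $R\geq 0$, the following are equivalent.*

- **(a)** *$R$ is Koszul complete.*
- **(b)** *There is some equivalence of rings $R\simeq R^{!!}$.*
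- **(c)** *$R\simeq A^!$ for a locally finite positive ring $A$.*
- **(d)** *$K$ is almost perfect as a right $R$-module, and every $\pi_nR$ is $J$-complete as a left $\Lambda$-module.*

*If $R$ is a $\mathbf k$-algebra and $K$ has finite length over $k$, these are also equivalent to:*

- **(e)** *Every $[K,\Sigma^nK]$ has finite length over $k$, and every $\pi_nR$ is $J$-complete on both sides.*

*If $\Lambda$ is right artinian, (a)–(d) are also equivalent to:*

- **(f)** *Every $\pi_nR$ is a finitely generated right $\Lambda$-module.*

Theorem 1 contains the completeness theorems of [Bon, F2, F3]. Part (f) shows that when $\dim\Lambda<\infty$, Bonfert's degreewise finiteness hypothesis is necessary, even for an abstract quasi-isomorphism.

**Theorem 2.** *For a positive ring $A$, the following are equivalent: $A\to A^{!!}$ is an equivalence; there is some equivalence of rings $A\simeq A^{!!}$; $A$ is locally finite. Hence Koszul duality is a bijection between equivalence classes of Koszul complete rings and of all locally finite positive rings.*

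For dg algebras, the sufficiency of local finiteness is essentially [KN, Prop. 6.4]. The new parts are its necessity and the description of the dual class by Theorem 1.

Bonfert's other main theorem [Bon, Thm. 3.16] says that a non-degenerate t-structure with length heart is silting if and only if its simples have derived projective covers. The next theorem produces such covers even when the length heart has no nonzero projective object.

**Theorem 3.** *Let $R$ be a Koszul complete $\mathbf k$-algebra with $K$ of finite length over $k$, and put $\mathcal D=\operatorname{thick}(K)\subset\mathrm{Mod}_R$.*

1. *For every simple-minded collection $L_1,\dots,L_r$ of $\mathcal D$ there are objects $P_1,\dots,P_r\in\operatorname{per}R$, unique up to equivalence, with*
$$[P_i,\Sigma^mL_j]\cong\begin{cases}[L_j,L_j]&i=j,\ m=0,\\0&\text{otherwise}\end{cases}\tag{1}$$
*as left $[L_j,L_j]$-modules. Their sum is silting. The $L_i$ are the simples of the associated heart in $\mathrm{Mod}_R$, and the $P_i$ are their derived projective covers.*
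2. *This gives a bijection between simple-minded collections of $\mathcal D$ and silting objects of $\operatorname{per}R$ up to additive closure.*
3. *$\operatorname{End}(\bigoplus P_i)$ and $\operatorname{End}(\bigoplus L_i)$ are Koszul duals of each other.*
4. *Every small idempotent-complete $\mathbf k$-linear stable $\infty$-category with finite-length Hom groups and a finite simple-minded collection is equivalent to such a $\mathcal D$.*

For a dg algebra $E$ over a field, let $\operatorname{pvd}E$ be the dg category of modules with finite-dimensional total cohomology. Following Kuznetsov and Shinder (see [BGO, §2]), $E$ is *reflexive* if $X\mapsto\hom(X,-)$ is an equivalence from $(\operatorname{per}E)^{\rm op}$ to the left $\operatorname{pvd}E$-modules whose values have finite-dimensional total cohomology.

**Theorem 4.** *Let $k$ be any field.*

1. *A dg $k$-algebra $R\ge0$ is reflexive if and only if $K=\Lambda/\operatorname{rad}\Lambda$ is finite-dimensional and condition (e) holds.*
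2. *A positive dg $k$-algebra with finite-dimensional $\pi_0$ is reflexive if and only if it is locally finite.*

Finally, [Bon, Rem. 2.13] expects every silting t-structure on the bounded derived category of a finite-dimensional algebra to be bounded. We prove this for finite collections. We do not settle the case of infinite collections.

**Theorem 5.** *Let $\Gamma$ be a finite-dimensional algebra and $P\in D^b(\operatorname{mod}\Gamma)$. If $(P^{\perp_{>0}},P^{\perp_{<0}})$ is a t-structure on $D^b(\operatorname{mod}\Gamma)$, then it is bounded and $\operatorname{thick}(P)=K^b(\operatorname{proj}\Gamma)$.*

### Standard facts used

An object $P$ is *silting* in $\operatorname{per}R$ if it is a thick generator and $\operatorname{End}(P)\ge0$. Simple-minded collections are exactly the sets of simples of bounded t-structures with length heart [Bon, Prop. 2.5]. They are bases of the Grothendieck group, so if one is finite then all are.

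We also use the following facts from [HA, §§7.1–7.2].

- **Morita theory.** A compact generator $P$ of a presentable stable $\infty$-category gives an equivalence $\hom(P,-)$ onto $\mathrm{Mod}_{\operatorname{End}P}$.
- For $R\ge0$, the conditions $\ge0$ and $\le0$ define a t-structure on $\mathrm{Mod}_R$ whose heart consists of the ordinary $\Lambda$-modules. If $X\ge m$ and $Y\ge n$, then $X\otimes_RY\ge m+n$, and its $\pi_{m+n}$ is the ordinary tensor product $\pi_mX\otimes_\Lambda\pi_nY$.
- Almost perfect $R$-modules form a thick subcategory. The lowest homotopy group of such a module is finitely generated.

## 2. Modules over positive rings

The results of this section are due to Keller and Nicolás [KN] in the dg case. We give proofs in the generality we need.

Let $\mathcal M$ be a presentable stable $\infty$-category generated by a set $\mathcal G$ of compact objects. Assume that $[\Sigma^nG,G']=0$ for $n>0$, that $[G,G']=0$ for $G\ne G'$, and that each $[G,G]$ is a division ring. Put $\pi_nX=([\Sigma^nG,X])_{G\in\mathcal G}$. This lies in the semisimple category $\mathcal V$ of families of vector spaces over these division rings.

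The main example is the category of left modules over a positive ring $A$, with $\mathcal G$ representing the indecomposable summands of $A$. Then $\mathcal V$ is equivalent to the category of left $\pi_0A$-modules, and $\pi_n$ has its usual meaning.

**Lemma 2.1.**

1. *Every $V\in\mathcal V$ is $\pi_0$ of an object concentrated in degree $0$.*
2. *If $N\le0$ and $M\ge0$, then $\hom(N,M)\ge0$, and $[N,M]\to\operatorname{Hom}_{\mathcal V}(\pi_0N,\pi_0M)$ is surjective.*

*In particular, an object concentrated in degree $0$ is determined up to equivalence by its $\pi_0$.*

*Proof.* Every $V$ is $\pi_0$ of a sum $F(V)$ of objects of $\mathcal G$. We have $F(V)\le0$ and $[F(V),X]=\operatorname{Hom}(V,\pi_0X)$. Consider
$$F_d(X)=\bigoplus_{i\le d}\Sigma^iF(\pi_iX)\longrightarrow X.$$
The source is $\le d$. The map is surjective on $\pi_i$ for $i\le d$ and bijective on $\pi_d$. So the map $X\to c_dX$ to its cofibre is zero on $\pi_i$ for $i\le d$ and bijective for $i>d$. Therefore $\operatorname{colim}_mc_d^mX$ has the homotopy of $X$ in degrees $>d$, and no other homotopy. Taking $X=F(V)$ and $d=-1$ proves (1).

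For (2), put $N_m=\operatorname{fib}(N\to c_0^mN)$. Then $N_0=0$ and $\operatorname{colim}N_m=N$. The cofibre of $N_m\to N_{m+1}$ is $F_0(c_0^mN)$, and $\hom(F_0(c_0^mN),M)\ge0$. So the tower $\hom(N_m,M)$ consists of spectra $\geq 0$, and its maps are surjective on $\pi_0$.

The Milnor sequence now shows that $\hom(N,M)\ge0$ and that $[N,M]$ surjects onto $[N_1,M]=[F_0(N),M]$. The latter surjects onto $\operatorname{Hom}(\pi_0N,\pi_0M)$. ∎

For a positive ring $A$, let $\operatorname{fin}A$ consist of the left modules $N$ for which $\bigoplus_n\pi_nN$ is finitely generated over $\pi_0A$.

**Lemma 2.2.** *Let $n\geq0$, and let $N\le0$ be a left $A$-module with $\pi_iN$ finitely generated for $i>-n$. There is a cofibre sequence $N'\to N\to B$ with $B\in\operatorname{thick}(K_A)$, $N'\le-n$, and $\pi_iN'\cong\pi_iN$ for $i\le-n$. In particular, $\operatorname{fin}A=\operatorname{thick}(K_A)$.*

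*Proof.* Suppose $\pi_0N$ is finitely generated. By Lemma 2.1 it is $\pi_0$ of an object of $\operatorname{add}K_A$, and there is a map from $N$ to this object that is bijective on $\pi_0$. Its fibre is $\le-1$ and has the same negative homotopy as $N$. Repeat $n$ times, shifting each time, and use the octahedral axiom. ∎

## 3. The dual of a positive ring

Let $A$ be positive, $K=K_A$, $R=A^!$ and $\Lambda=\pi_0R$. By Lemma 2.1, $R\ge0$, and the map
$$\Lambda\to\operatorname{Hom}_{\pi_0A}(\pi_0K,\pi_0K)^{\rm op}=\pi_0A$$
is surjective. Let $J$ be its kernel. Each element of $1+J$ induces the identity on $\pi_*K$, so it is invertible. Since $\Lambda/J$ is semisimple, it follows that $J=\operatorname{rad}\Lambda$.

Thus $R$ is semilocal, and the $A$–$R$-bimodule $K$ is $\Lambda/J$ as a right module. The left action gives a ring map $A\to R^!=A^{!!}$, which is bijective on $\pi_0$.

Put $\Phi=\hom_R(-,K)$ and $\Psi=\hom_A(-,K)$. The t-structure on $\mathrm{Mod}_R$ and Lemma 2.1 give
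$$X\ge n\ \Rightarrow\ \Phi X\le-n,\qquad N\le-n\ \Rightarrow\ \Psi N\ge n.\tag{2}$$
For a semisimple module $V$, let $\operatorname{rk}V$ be the cardinal number of simple summands in a decomposition of $V$.

**Proposition 3.1.**

1. *If $A$ is locally finite, then $A\to A^{!!}$ is an equivalence and $K$ is almost perfect over $R$.*
2. *Otherwise, let $n$ be least such that $\pi_{-n}A$ is not finitely generated. Then $\operatorname{rk}\pi_{-n}A^{!!}>\operatorname{rk}\pi_{-n}A$.*

Part (1) follows [KN]. The double dual in the proof of (2) parallels the coalgebra case in [Pos].

*Proof.* Apply Lemma 2.2 to the module $A$, with $n$ arbitrary in case (1) and $n$ as stated in case (2). We obtain $N\to A\to B$, and hence a cofibre sequence
$$\Psi B\to K\to\Psi N.$$
Here $\Psi B$ is perfect, because $\Psi K=R$, and $\Psi N\ge n$. The biduality map $B\to\Phi\Psi B$ is an equivalence, because it is one for $K$.

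(1) The displayed sequence shows that $K$ is almost perfect. The fibre of $A\to\Phi\Psi A=A^{!!}$ agrees with the fibre of $N\to\Phi\Psi N$, which is $\le-n$ by (2). Since $n$ is arbitrary, it vanishes.

(2) Let $V=\pi_{-n}A=\pi_{-n}N$, and let $*$ denote the dual with values in $\pi_0A$. By Lemma 2.1, $\pi_n\Psi N$ surjects onto $V^*$ as a right $\Lambda$-module. Hence
$$\pi_{-n}\Phi\Psi N=\operatorname{Hom}_\Lambda(\pi_n\Psi N,K)\supseteq V^{**}$$
as left $\pi_0A$-modules. In the exact sequence
$$\pi_{1-n}B\to\pi_{-n}\Phi\Psi N\to\pi_{-n}A^{!!}$$
the first term has finite rank. So $\operatorname{rk}\pi_{-n}A^{!!}\ge\operatorname{rk}V^{**}$.

The dual of an infinite-dimensional vector space over a division ring has strictly larger dimension. Applying this to the finitely many isotypic components of $V$ gives $\operatorname{rk}V^{**}>\operatorname{rk}V$. ∎

These ranks are invariant under equivalences of rings. So Proposition 3.1 proves that the three conditions of Theorem 2 are equivalent. The bijection in Theorem 2 then follows from Theorem 1, (a)⇔(c).

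## 4. Adic completeness

In the next two lemmas, $J$ is an ideal in an ordinary ring $\Lambda$. Both lemmas also hold with left and right interchanged.

**Lemma 4.1.** *Let $g\colon M\to N$ be a map of right modules, with $M$ $J$-complete and $N$ $J$-separated. Let $M_0\subset M$ be a $J$-adically closed submodule, and let $N_0\subset N$ be a submodule with $N_0\subset g(M_0)+N_0J$. Then $N_0\subset g(M_0)$.*

*Proof.* We have $N_0J^j\subset g(M_0J^j)+N_0J^{j+1}$ for all $j$. Given $y\in N_0$, choose $x_j\in M_0J^j$ successively so that $y-\sum_{j<s}g(x_j)\in N_0J^s$ for every $s$. Then $x=\sum x_j$ lies in $M_0$, and $y-g(x)\in\bigcap_s NJ^s=0$. ∎

Applying the lemma to a map $\Lambda^d\to\Lambda$, with $N_0=J$, gives the following consequence.

> **(G)** If $\Lambda$ is $J$-complete and $J/J^2$ is finitely generated on one side, then $J$ is finitely generated on that side.

**Lemma 4.2.** *Suppose $J$ is finitely generated as a right ideal. Let $M$ be a left module with a descending chain of additive subgroups $U_m$ such that $M=\lim M/U_m$. Suppose each element of $\Lambda$ acts continuously for this topology, and each $U_m$ contains some $J^sM$. Then $M$ is $J$-complete.*

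*Proof.* Separatedness is clear. An element of $\lim M/J^sM$ is represented by a series $\sum r_j$ with $r_j\in J^jM$. This series converges in the given topology, say to $r$.

Fix $s$. The finitely many words $w$ of length $s$ in the generators of $J$ generate $J^s$ as a right ideal. For $j\ge s$, write $r_j=\sum_ww\,r_{j,w}$ with $r_{j,w}\in J^{j-s}M$. By continuity,
$$r-\sum_{j<s}r_j=\sum_ww\sum_{j\ge s}r_{j,w}\in J^sM.$$
So $r$ maps to the given element. ∎

**Proposition 4.3.** *Let $A$ be a locally finite positive ring and $R=A^!$. Then $J$ is finitely generated as a right ideal, and every $\pi_nR$ is $J$-complete on the left.*

*If moreover $A$ is a $\mathbf k$-algebra with $\pi_0A$ of finite length over $k$, then $J$ is also finitely generated as a left ideal, and every $\pi_nR$ is also $J$-complete on the right.*

*Proof.* By Proposition 3.1, the fibre of $R\to K$ is almost perfect. It is $\ge0$ and its $\pi_0$ is $J$. So $J$ is a finitely generated right ideal.

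*Step 1: $K$ is a sequential colimit of perfect $A$-modules.* Start with a map $C_0=A\to K$ that is surjective on homotopy. Suppose $\iota_m\colon C_m\to K$ is given, with $C_m$ perfect. Since $A$ is locally finite, the homotopy groups of its fibre are finitely generated, and they vanish in large degrees. Choose a map from a finite sum of shifts of $A$ to this fibre that is surjective on $\pi_i$ for $i\ge-m$. Let $C_{m+1}$ be the cofibre of the composite into $C_m$.

Then $\iota_m$ extends to $C_{m+1}$, and $\ker\pi_i(\iota_m)$ dies in $C_{m+1}$ for $i\ge-m$. Hence $\operatorname{colim}C_m=K$.

*Step 2: a topology on $M=\pi_nR$.* We have $R=\Psi K=\lim\Psi C_m$, and $\Psi C_m\in\operatorname{thick}_R(K)$. So the homotopy groups of $\Psi C_m$ are right $\Lambda$-modules of finite length. Their towers satisfy the Mittag-Leffler condition, and therefore $M=\lim\pi_n\Psi C_m$.

It follows that $M=\lim M/U_m$, where $U_m$ consists of the maps $\Sigma^nK\to K$ that vanish on $\Sigma^nC_m$. Each $U_m$ is a right submodule of finite colength. So right multiplications are continuous, and $MJ^s\subset U_m$ for large $s$.

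Left multiplication by $a\in\Lambda$ is precomposition with $\Sigma^n a$. By compactness of $C_m$, the map $a\circ\iota_m$ factors through some $\iota_{m'}$. Thus $aU_{m'}\subset U_m$, and left multiplications are continuous. The element $\iota_m$ of the finite-length module $\pi_0\Psi C_m$ is killed by some $J^s$. For this $s$ we have $J^sM\subset U_m$. Lemma 4.2 now shows that $M$ is $J$-complete on the left.

*Step 3: the other side.* Under the additional hypothesis, $J/J^2$ has finite length over $k$, so it is finitely generated on the left. By (G), so is $J$. The mirror image of Lemma 4.2 then applies to the topology of Step 2. ∎

## 5. Proof of Theorem 1

Put $A=R^!$, $R'=A^!$, $\Lambda'=\pi_0R'$ and $J'=\operatorname{rad}\Lambda'$. As a left $A$-module, $K$ is $K_A$. By §3, the map $\eta\colon R\to R'$ induces an isomorphism $\Lambda/J\cong\Lambda'/J'$.

Let $C\ge0$ be the cofibre of $\eta$, viewed as an $R$-bimodule. There are exact sequences of $\Lambda$-bimodules
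$$0\to\operatorname{coker}\pi_n\eta\to\pi_nC\to\ker\pi_{n-1}\eta\to0.\tag{3}$$

**(a)⇒(b).** This is trivial.

**(b)⇒(c).** An equivalence $R\simeq R'$ preserves the radical, so it gives $A\simeq A^{!!}$. By Proposition 3.1(2), $A$ is locally finite, and $R\simeq A^!$.

**(c)⇒(d).** This follows from Propositions 3.1(1) and 4.3.

**(d)⇒(a).** Let $\Phi=\hom_R(-,K)$ and $\Psi=\hom_A(-,K)$. They satisfy (2).

Given $n$, choose a map $X\to K$ with $X$ perfect and cofibre $\ge n+2$. Then $\pi_{-n}A\cong\pi_{-n}\Phi X$, and $\Phi X\in\operatorname{fin}A$. So $A$ is locally finite. By Proposition 4.3, each $\pi_nR'$ is $J'$-separated on the left, and hence $J$-separated on the left.

For any right $R$-module $X$, the object $\Psi\Phi X$ is a right $R'$-module. So the biduality map extends to a natural map
$$\theta_X\colon X\otimes_RR'\to\Psi\Phi X.$$
This is an equivalence for $X=R$, hence for all perfect $X$. Both sides are exact in $X$ and preserve the condition $\ge n$. Therefore $\theta_X$ is an equivalence for almost perfect $X$, in particular for $X=K$.

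The biduality map $K\to\Psi\Phi K=\Psi A$ is also an equivalence. So $K\to K\otimes_RR'$ is an equivalence, which means $K\otimes_RC=0$.

Suppose $C\ne0$, and let $H=\pi_nC$ be its lowest nonzero homotopy group. Then $H/JH=\pi_n(K\otimes_RC)=0$. By (3), the module $Q=\ker\pi_{n-1}\eta$ satisfies $Q=JQ$. It lies in the $J$-separated module $\pi_{n-1}R$, so $Q=0$.

Hence $H=\operatorname{coker}\pi_n\eta$, and $\pi_nR'=\eta(\pi_nR)+J\pi_nR'$. The left version of Lemma 4.1 shows that $\pi_n\eta$ is surjective. So $H=0$, a contradiction.

**(a)⇒(e).** Since $K$ has finite length over $k$, the first half of (e) says precisely that $A$ is locally finite. This was shown in the proof of (b)⇒(c). The second half follows from Proposition 4.3, since $R\simeq R'$.

**(e)⇒(a).** The ring $A$ is locally finite, so all of Proposition 4.3 applies to $R'$. The composite
$$A\to\operatorname{End}_{R'}(K)\xrightarrow{\ \rho\ }\operatorname{End}_R(K)=A,$$
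where $\rho$ is restriction, is the identity. The first map is an equivalence by Proposition 3.1. So $\rho$ is an equivalence.

*The radicals.* The fibre sequence of $R\to K$ gives $[K,\Sigma K]=\operatorname{Hom}_K(J/J^2,K)$, naturally in the ring. Since $K$ is semisimple and $\pi_{-1}\rho$ is bijective, the map $J/J^2\to J'/J'^2$ is bijective.

By (G), we can therefore write $J=\sum_{i=1}^dx_i\Lambda$. Nakayama's lemma, applied to the finitely generated left ideal $J'$, gives $J'=\Lambda'\eta(J)$. Consequently
$$NJ'=NJ\quad\text{for every right }\Lambda'\text{-module }N.\tag{4}$$
In particular, every $\pi_nR'$ is $J$-complete on the right. It is also $J$-separated on the left.

*The lowest homotopy group of $C$.* Let $Z$ be the fibre of the $R'$-linear action map $K\otimes_RR'\to K$. Since $\rho$ is an equivalence, $\hom_{R'}(Z,K)=0$. The action map is a retraction of $K\to K\otimes_RR'$, so $Z\simeq K\otimes_RC$ as right $R$-modules.

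Suppose $C\neq 0$, and let $H=\pi_nC$ be its lowest nonzero homotopy group. Then $Z\ge n$, $\pi_nZ=H/JH$, and $\operatorname{Hom}_{\Lambda'}(\pi_nZ,K)=0$. So $\pi_nZ=(\pi_nZ)J'$. By (4),
$$H=JH+HJ.$$

*The kernel.* Put $M=\pi_{n-1}R$ and $Q=\ker\pi_{n-1}\eta$. By (3), $Q=\sum x_iQ+QJ$. The submodule $Q$ is closed in the right $J$-adic topology of $M$, because $\pi_{n-1}R'$ is separated. Apply Lemma 4.1 to
$$M^d\to M,\qquad(m_i)\mapsto\sum x_im_i,$$
with $M_0=Q^d$ and $N_0=Q$. This gives $Q=JQ$. Since $M$ is separated on the left, $Q=0$.

*The cokernel.* Now put $M=\pi_nR$ and $M'=\pi_nR'$. Since $H=\operatorname{coker}\pi_n\eta$, we have
$$M'=\eta(M)+\sum x_iM'+M'J.$$
Lemma 4.1, applied to the corresponding map of right modules $M\oplus M'^{\,d}\to M'$, gives $M'=\eta(M)+JM'$. The left version of the lemma then gives $M'=\eta(M)$. So $H=0$, a contradiction.

**(d)⇔(f).** Here $J$ is nilpotent, so every module is $J$-complete.

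If (f) holds, perfect modules have finitely generated homotopy groups. Starting from $K$, we can then repeatedly kill the lowest homotopy group using finitely many shifts of $R$. So $K$ is almost perfect.

Conversely, if $K$ is almost perfect, so is every finite-length right $\Lambda$-module. If $\tau_{\ge n}R$ is almost perfect, then $\pi_nR$ is finitely generated, hence of finite length. So $\tau_{\ge n+1}R$ is almost perfect. Induction from $n=0$ gives (f). ∎

## 6. Proof of Theorem 3

The strategy of deducing the correspondence from Koszul duality comes from [SY, F1, F3]. The new input is Theorem 1.

The category $\mathcal D$ consists of the modules whose total homotopy has finite length over $k$. By (e), its Hom groups have finite length.

Let $\mathcal M=\operatorname{Ind}(\mathcal D^{\rm op})$ be the category of exact functors from $\mathcal D$ to spectra. Let $\mathcal M^f$ consist of those $F$ for which $\bigoplus_n\pi_nF(X)$ has finite length over $k$ for every $X\in\mathcal D$.

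Let $L$ be either $K$ or the sum of a simple-minded collection. Then $A_L=\operatorname{End}(L)$ is positive and locally finite. By Morita theory, evaluation at $L$ identifies $\mathcal M$ with left $A_L$-modules. It identifies $\mathcal M^f$ with $\operatorname{fin}A_L=\operatorname{thick}(K_{A_L})$.

Take $L=K$. The functor $\hom(-,K)$ sends $R$ to $K_{A_K}$ and induces the equivalence $\eta$ on endomorphism rings. So $X\mapsto\hom(X,-)|_{\mathcal D}$ is an equivalence $(\operatorname{per}R)^{\rm op}\simeq\mathcal M^f$. Consequently, for every simple-minded collection with sum $L$,
$$\hom(-,L)\colon(\operatorname{per}R)^{\rm op}\xrightarrow{\ \sim\ }\operatorname{thick}(K_{A_L}).\tag{5}$$

**Parts (1) and (3).** Let $P$ correspond to $K_{A_L}$ under (5). Then $P$ generates $\operatorname{per}R$, and $R_L:=\operatorname{End}(P)\simeq A_L^!\ge0$. So $P$ is silting.

Put $\Lambda_L=\pi_0R_L$, with radical $J_L$. The Morita equivalence $\hom(P,-)$ sends $P$ to $R_L$. By §3 it sends $L$ to $K_{A_L}=\Lambda_L/J_L$. Thus $A_L\simeq R_L^!$, which proves (3).

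By Proposition 4.3, $\Lambda_L$ is $J_L$-complete. Its quotient $\Lambda_L/J_L=\prod_i[L_i,L_i]$ is a product of division rings. So the identity elements of the factors lift to orthogonal idempotents $e_i$ with sum $1$, and each $e_i\Lambda_Le_i$ is local.

Let $P_i$ correspond to $e_iR_L$. Then $L_i$ corresponds to the simple top of $e_i\Lambda_L$, and these are all the simple modules. Formula (1) follows. The module $e_iR_L$ is derived projective, and its $\pi_0$ is the projective cover of this simple. So $P_i$ is the derived projective cover of $L_i$ in the sense of [Bon, Def. 3.11].

By (5) and Lemma 2.1, we also have:
$$Q\in\operatorname{per}R\text{ and }\hom(Q,L)\text{ concentrated in degree }0\ \Longrightarrow\ Q\in\operatorname{add}P.\tag{6}$$
Such a $Q$ is a sum of copies of the $P_j$, with multiplicities given by the ranks of $[Q,L_j]$. This proves uniqueness.

**Part (2).** The map is injective, because the $L_i$ are the simples of the heart defined by $P$.

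For surjectivity, let $Q$ be silting in $\operatorname{per}R$. Since $\operatorname{thick}Q=\operatorname{thick}R$, the category $\mathcal D$ consists of those $X$ for which $\bigoplus_n\pi_n\hom(Q,X)$ has finite length over $k$. So the standard t-structure on $\mathrm{Mod}_{\operatorname{End}Q}\simeq\mathrm{Mod}_R$ restricts to a bounded t-structure on $\mathcal D$ with length heart.

Let $L_1,\dots,L_r$ be its simples, and let $P$ be the associated silting object. By (6), $Q\in\operatorname{add}P$. Since $Q$ generates, $[Q,L_i]\ne0$ for all $i$. Hence $\operatorname{add}Q=\operatorname{add}P$.

**Part (4).** Let $A$ be the endomorphism ring of the sum of the given collection. It is positive and locally finite, and the given category is $\operatorname{per}A$. By Theorem 1, $R=A^!$ is Koszul complete, and $K=\pi_0A$ has finite length over $k$. By Proposition 3.1, $\operatorname{thick}_R(K)\simeq\operatorname{per}R^!\simeq\operatorname{per}A$. ∎

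## 7. Proof of Theorem 4

The reduction of reflexivity to a double centralizer statement follows [BGO].

**Part (1).** The category $\operatorname{pvd}R$ is generated by the set $\mathcal L$ of finite-dimensional simple $\Lambda$-modules, taken up to isomorphism. Lemma 2.1 applies to the derived category of left $\operatorname{pvd}R$-modules, with generators $\hom(L,-)$ for $L\in\mathcal L$.

Suppose $\mathcal L$ contains infinitely many distinct elements $L_1,L_2,\dots$. By Lemma 2.1 there are modules $F_m$ that take the value $[L_m,L_m]$, in degree $0$, on $L_m$, and vanish on the other elements of $\mathcal L$. The values of $F=\bigoplus_m\Sigma^mF_m$ have finite-dimensional total cohomology on $\mathcal L$, and hence on all of $\operatorname{pvd}R$.

For perfect $X$, however, $\hom(X,L)$ lies in a bounded range of degrees that does not depend on $L\in\mathcal L$. So $F$ is not of the form $\hom(X,-)$, and $R$ is not reflexive. In this case $\Lambda/\operatorname{rad}\Lambda$ is infinite-dimensional, so both sides of the claimed equivalence fail.

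Now suppose $\mathcal L$ is finite. Let $I$ be the intersection of the annihilators of its elements, and put $S=\Lambda/I$ and $A=\operatorname{End}_R(S)$. Then $S$ is finite-dimensional and semisimple, $\operatorname{pvd}R=\operatorname{thick}S$, and $S=K_A$ as a left $A$-module. Evaluation at $S$ identifies the functor in the definition of reflexivity with
$$\hom_R(-,S)\colon(\operatorname{per}R)^{\rm op}\to\operatorname{fin}A=\operatorname{thick}(K_A).$$
This is an equivalence exactly when $R\to A^!$ is one.

If $R\to A^!$ is an equivalence, then $I=\operatorname{rad}\Lambda$ by §3. If $\Lambda/\operatorname{rad}\Lambda$ is finite-dimensional, then again $I=\operatorname{rad}\Lambda$. So $R$ is reflexive if and only if $K$ is finite-dimensional and $R$ is Koszul complete. Now apply (a)⇔(e) of Theorem 1.

**Part (2).** By Lemma 2.2, the left $A$-modules with finite-dimensional total cohomology form $\operatorname{thick}(K_A)$. By §3, the right $A^!$-modules with finite-dimensional total cohomology form $\operatorname{thick}_{A^!}(K)$.

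Evaluating at $K_A$ shows that $A^{\rm op}$ is reflexive exactly when $\Psi$ is an anti-equivalence from perfect left $A$-modules to $\operatorname{thick}_{A^!}(K)$. This holds exactly when $A\to A^{!!}$ is an equivalence. By Theorem 2, that means every $\pi_nA$ is finite-dimensional. This last condition is unchanged when $A$ is replaced by $A^{\rm op}$. ∎

## 8. Examples

**Ordinary rings.** By (d), an ordinary semilocal ring is Koszul complete if and only if it is $J$-adically complete and the right module $K$ has a resolution by finitely generated projectives.

**Noetherian rings.** Suppose $\Lambda$ is right noetherian and each $\pi_nR$ is finitely generated on the right. Then $K$ is almost perfect, so only the completeness condition in (d) remains. It holds for the algebras of [F3]. It also holds for the $p$-complete sphere spectrum.

**Completed path algebras.** Take a graded quiver with finitely many vertices, whose arrows have homological degree $\ge0$, with finitely many in each degree. Let $R$ be its degreewise completed path algebra over a field. Give it a continuous differential that kills the vertices and has image in the closed arrow ideal $\mathfrak m$.

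As a graded right module, $\mathfrak m=\bigoplus_aaR$, where $a$ runs over the arrows. Filtering by the degree of $a$ shows that $R/\mathfrak m$ is almost perfect. Each $\pi_nR$ is a linearly compact vector space, and Lemma 4.2 applies to it, with $J$ generated by the arrows of degree $0$. In particular $J=\operatorname{rad}\Lambda$, and (d) holds.

So Theorem 3 applies to the completed Ginzburg algebra of every finite quiver with potential, in any characteristic. The Jacobian algebra need not be finite-dimensional or noetherian.

**Completeness alone is not enough.** For an infinite-dimensional vector space $V$, the square-zero extension $R=k\oplus\Sigma V$ fails (f). So it is not quasi-isomorphic to $R^{!!}$.

**The sides in (d) matter.** Let $\Lambda=k[[x]]$. Let $M=k((x))$, with the usual left action and with $x$ acting by zero on the right. Let $R=\Lambda\oplus\Sigma M$ be the square-zero extension.

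Left multiplication by $x$ on $R$ has cofibre $k$. So $K=k$ is a perfect right module, with finite-dimensional Ext groups. Every $\pi_nR$ is $J$-complete on the right. But $\pi_1R$ is not $J$-complete on the left, so $R$ is not Koszul complete.

## 9. Proof of Theorem 5

Write $\mathcal D=D^b(\operatorname{mod}\Gamma)$, and let $t$ be the given t-structure, indexed cohomologically. Let $P_1,\dots,P_r$ be the distinct indecomposable summands of $P$.

By [Bon, Lemmas 2.9 and 3.15], $t$ is non-degenerate and $P$ is derived projective. On the heart, the functor $[P,-]$ is exact, takes finite-dimensional values, and kills no nonzero object. So the heart is a length category. By [Bon, Thm. 3.16], its simples $L_1,\dots,L_r$ satisfy (1). Put $L=\bigoplus L_i$.

Any $X$ with $[P,\Sigma^mX]=0$ for $|m|\gg0$ is $t$-bounded, and so lies in $\operatorname{thick}L$. This applies to $P$ and to the injective cogenerator $D\Gamma$.

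**Claim.** *If $\delta(X):=\sum_m\dim[X,\Sigma^mL]$ is finite, then $X\in\operatorname{thick}P$.*

We use induction on $\delta(X)$. If $\delta(X)=0$, then $[X,\Sigma^mD\Gamma]=0$ for all $m$, so $X=0$.

Otherwise, choose a nonzero map $u\colon X\to\Sigma^nL_i$, with $n$ maximal over all $i$. A nonzero map $p\colon P_i\to L_i$ induces an epimorphism on $H^0_t$. Its fibre $F$ is therefore a $t$-bounded object of $\mathcal D^{t\le0}$, so it is an iterated extension of objects $\Sigma^mL_j$ with $m\ge0$. By maximality of $n$, we have $[X,\Sigma^{n+1}F]=0$. So $u$ lifts to a map $v\colon X\to\Sigma^nP_i$.

By (1), the space $\bigoplus_m[\Sigma^nP_i,\Sigma^mL]$ is spanned by $\Sigma^np$ over the division ring $[L_i,L_i]$. Composition with $v$ sends $\Sigma^np$ to $u\ne0$, so it is injective on this space. Hence
$$\delta(\operatorname{fib}v)=\delta(X)-\dim[L_i,L_i],$$
and the claim follows by induction.

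Since $\delta(\Gamma)=\dim H^*(L)$ is finite, we get $\Gamma\in\operatorname{thick}P$. So there is an integer $s$ such that, for all $Y\in\mathcal D^{t\ge0}$, the ordinary cohomology $H^j(Y)=[\Gamma,\Sigma^jY]$ vanishes for $j<-s$.

Let $S=\Gamma/\operatorname{rad}\Gamma$ and $m>s$. Then $[\Sigma^mS,Y]=0$ for all such $Y$. So $\Sigma^mS\in\mathcal D^{t<0}$, and therefore $[P,\Sigma^mS]=0$. This shows that the minimal projective resolution of $P$ is bounded.

Thus $\operatorname{thick}P=K^b(\operatorname{proj}\Gamma)$. Since $P$ is perfect, every object of $\mathcal D$ is $t$-bounded. ∎
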